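# Finite Kazhdan–Lusztig cells of indefinite Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite Kazhdan–Lusztig cells of every infinite, irreducible Coxeter group that is neither affine nor a compact hyperbolic simplex group. The last condition is automatic in rank at least 6. Such a group has at most four finite two-sided cells, and it has four exactly when it is of type $E_n$. The main tool is a calculus of closed loops decorated by polynomials.

## 0. Introduction

An infinite Coxeter group $W$ may have finite Kazhdan–Lusztig cells, and these give finite-dimensional representations of its Hecke algebra. For affine Weyl groups, Lusztig [16] showed that the finite two-sided cells correspond to distinguished unipotent classes.

For general $W$, the problem has been approached one value of Lusztig's $\mathbf a$-function at a time. Write $W[k]$ for the set of elements of $\mathbf a$-value $k$. Lusztig [14] determined when $W[1]$ is finite, and Green and Xu [12] did the same for $W[2]$. To our knowledge, no such classification has been given for any $k\ge3$.

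Here we treat all $k$ at once. Suppose that $W$ is irreducible and has an infinite proper standard parabolic subgroup. We prove that its finite two-sided cells are $W[0],\dots,W[r]$, for an integer $r\le3$ that can be read from the Coxeter graph. The value $r=3$ occurs precisely in type $E_n$, $n\ge10$. Together with Lusztig's affine theorem, this settles the problem for all irreducible groups of rank at least 6 and for all simply laced groups. It does not settle it for the compact hyperbolic simplex groups, which have rank 3, 4 or 5.

The method has a parallel in Green's work [11] on the finite-dimensional quotient $TL(H_n)$ of the Hecke algebra of type $H_n$. Green uses diagrams decorated by elements of a commutative ring. Pairing two half-diagrams produces closed loops, whose values depend on their decorations, and nondegeneracy is read off from the term of extreme degree.

A Temperley–Lieb quotient sees only the fully commutative elements, and from $k=3$ onwards these do not exhaust $W[k]$. We label our loops by Soergel bimodules and decorate them by polynomials. The loop labelled $w$ vanishes if it carries fewer than $\mathbf a(w)$ linear decorations, and survives with exactly $\mathbf a(w)$ suitable ones. Removing decorations by differentiation then transfers infinite cells from a parabolic subgroup to $W$. This leaves two cases, $E_n$ and $H_5$, which we handle directly.

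For finite Weyl groups, the link between the $\mathbf a$-function and degrees of polynomials is classical, and is due to Joseph and Lusztig. Traces of Soergel bimodules were studied by Elias and Lauda [5], and polynomials enclosed by strands are used in [9] and [6] to study the categories attached to cells.

## 1. Preliminaries

### 1.1 Coxeter groups

Let $(W,S)$ be a Coxeter system of finite rank. Let $V$ be its geometric representation, with basis $\{\alpha_s\}$ and form $B(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$, and put $\overline V=V/\operatorname{rad}B$. For $I\subseteq S$ we have the subgroup $W_I$ and the subspace $V_I$. We write $x=x_Ix^I$, where $x_I\in W_I$ and $x^I$ is the shortest element of $W_Ix$. We call $y$ a *factor* of $w$ if $w=xyz$ with lengths adding.

**Definition 1.1.1.** An irreducible Coxeter group is *indefinite* if it is neither finite nor affine. An indefinite group whose proper standard parabolic subgroups are all finite is a *Lannér group*.

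The Lannér groups are the compact hyperbolic simplex groups [13, §§6.8–6.9]. Their form is nondegenerate, and $B(\beta,\beta)\le0$ whenever $B(\beta,\alpha_s)\le0$ for all $s$. Any minimal infinite $W_I$ is an irreducible affine group or a Lannér group.

The graph $E_{q,r}$ is the simply laced tree with three arms of lengths $1,q,r$, and $E_n=E_{2,n-4}$. The graph $H_n$ is the path on $n$ nodes whose first edge is labelled 5. The graph $F_n$ is the path whose second edge is labelled 4.

### 1.2 Cells

Let $\mathcal H$ be the Hecke algebra over $\mathbb Z[v,v^{-1}]$, with Kazhdan–Lusztig basis $\{C_w\}$, where $C_s=v^{-1}(T_e+T_s)$. Write $C_xC_y=\sum_z h_{x,y,z}C_z$. Then $\mathbf a(z)$ is the largest degree of any $h_{x,y,z}$, and $\gamma_{x,y,z^{-1}}$ is the coefficient of $v^{\mathbf a(z)}$ in $h_{x,y,z}$. Let $p_w$ be the coefficient of $T_e$ in $C_w$, and put $\Delta(w)=-\deg p_w$.

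The $h_{x,y,z}$ have nonnegative coefficients [7], and $\mathbf a$ is bounded [4]. Hence Lusztig's properties P1–P15 hold [17, Chapters 14–15]. We need the following consequences and standard facts.

**Proposition 1.2.1.**

(i) *If $x\le_{LR}y$ then $\mathbf a(x)\ge\mathbf a(y)$, with equality only if $x\sim_{LR}y$. The same holds for $\le_L$ and $\le_R$. In particular, $\mathbf a(w)\ge\mathbf a(y)$ for every factor $y$ of $w$.*

(ii) *The $\mathbf a$-function of $W_I$ is the restriction of that of $W$. If $W_I$ is finite with longest element $w$, then $\mathbf a(w)=\ell(w)$.*

(iii) *We have $\gamma_{x,y,z}=\gamma_{y,z,x}=\gamma_{y^{-1},x^{-1},z^{-1}}$.*

(iv) *We have $\Delta\ge\mathbf a$. The elements $d$ with $\Delta(d)=\mathbf a(d)$, called distinguished, are involutions, and $p_d$ has leading coefficient 1. For such $d$, we have $\gamma_{x,y,d}=0$ unless $y=x^{-1}$. For each $x$, exactly one distinguished $d$ has $\gamma_{x,x^{-1},d}\ne0$. It satisfies $\gamma_{x,x^{-1},d}=1$ and $\mathbf a(d)=\mathbf a(x)$.*

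(v) *For $u\in W_I$, we have $C_uC_x\equiv\sum_{y\in W_I}h_{u,x_I,y}C_{yx^I}$ modulo terms $C_w$ with $w^I<x^I$. If $x\le_Ry$, then $x_I\le_Ry_I$ in $W_I$.*

(vi) *A two-sided cell that contains a finite left cell is finite.*

*Proof.* For (i)–(iv) see [17, Chapters 13–15], and for (v) see [17, 9.10–9.11] and [10]. For (vi), let $d$ be the distinguished element of a left cell $\Gamma$. By [17, 18.4], each element of its two-sided cell occurs in some $C_xC_dC_y$ with $x,y^{-1}\in\Gamma$. ∎

Suppose that $3\le m_{st}<\infty$. The elements having exactly one of $s,t$ as a left descent fall into *strings* $sx,\,tsx,\,stsx,\dots$, each of size $m_{st}-1$. If $w$ lies in a string and $tw>w$, then $C_tC_w$ is the sum of the $C_y$ over the neighbours $y$ of $w$ in its string, plus terms having both $s$ and $t$ as left descents.

The *left star operation* reverses each string. It carries right cells to right cells and induces isomorphisms of right cell modules ([15, §10], [2]). The mirror images of these statements also hold.

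**Definition 1.2.2.** Let $c_w\in\mathbb RW$ be the image of $C_w$ under the ring homomorphism given by $v\mapsto1$ and $C_s\mapsto1-s$.

Thus $c_w$ is $\pm w$ plus shorter terms, and the $c_w$ with $\mathbf a(w)\ge k$ span an ideal of $\mathbb RW$.

### 1.3 Known finiteness results

**Theorem 1.3.1** ([14, §3], [12]). *Let $W$ be indefinite.*

(i) *The set $W[1]$ is finite if and only if the graph is a tree with finite labels, at most one of which exceeds 3.*

(ii) *The set $W[2]$ is finite and nonempty if and only if the graph is of type $E_{q,r}$, $F_n$ or $H_n$.*

**Theorem 1.3.2** ([16, Theorems 4.8 and 8.1]). *The two-sided cells of an irreducible affine Weyl group correspond to the unipotent classes of the dual group, with $\mathbf a$ equal to the dimension of the Springer fibre. The finite cells correspond to the distinguished classes. Every two-sided cell meets a finite standard parabolic subgroup.*

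**Corollary 1.3.3.** *Affine $E_8$ has an infinite two-sided cell of $\mathbf a$-value 4. Every other irreducible affine Weyl group has one of $\mathbf a$-value at most 3.*

*Proof.* The following classes are not distinguished [3, §13.1]. The last row gives the dimension of the Springer fibre.

| dual group | $A_l$ | $B_l$ | $C_l$ | $D_l$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| class | $(l,1)$ | $(2l-1,1^2)$ | $(2l-2,1^2)$ | $(2l-3,1^3)$ | $\widetilde A_1$ | $B_3$ | $D_5$ | $E_6$ | $E_7$ |
| $\mathbf a$ | 1 | 1 | 2 | 2 | 2 | 3 | 2 | 3 | 4 |

∎

## 2. Decorated loops

### 2.1 Soergel bimodules

Let $\mathfrak h$ be the realization used in [7] and [9]. It has linearly independent roots $\alpha_s\in\mathfrak h^*$ and linearly independent coroots $\alpha_s^\vee\in\mathfrak h$, so $V\subseteq\mathfrak h^*$. Let $R=\operatorname{Sym}\mathfrak h^*$, with linear forms in degree 2.

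Soergel bimodules are sums of shifts of summands of tensor products of the bimodules $B_s=R\otimes_{R^s}R(1)$. Their Grothendieck ring is $\mathcal H$. Below, Hom includes maps of all degrees. We use three theorems.

**(S1)** ([18], [7].) The indecomposable bimodule $B_w$ has class $C_w$. Its endomorphisms have nonnegative degree, and those of degree 0 are scalars. The $R$-modules $\operatorname{Hom}(R,B_w)$ and $\operatorname{Hom}(B_w,R)$ are free, and the number of generators of degree $j$ is the coefficient of $v^{-j}$ in $p_w$.

**(S2)** (Relative hard Lefschetz [9].) Let $\rho\in\mathfrak h^*$ be positive on every $\alpha_s^\vee$, and let $j\ge0$. Multiplication by $\rho^j$ between the factors of $B_x\otimes B_y$ induces an isomorphism from the multiplicity space of $B_w(j)$ to that of $B_w(-j)$.

**(S3)** (Local hard Lefschetz [19].) Let $w\neq e$, and let $\rho^\vee\in\mathfrak h$ be positive on every $\alpha_s$. Specialize the composition map
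$$\operatorname{Hom}(R,B_w)\longrightarrow\operatorname{Hom}_R(\operatorname{Hom}(B_w,R),R)$$
along $R\to\mathbb R[t]$, $f\mapsto f(t\rho^\vee)$. Then the cokernel is a direct sum of modules $\mathbb R[t]/(t^j)$, each generated in degree $-j$.

### 2.2 The value of a loop

Morphisms of Soergel bimodules are described by planar diagrams up to isotopy [8]. The dual of $B_w$ is $B_{w^{-1}}$, and cups and caps have degree 0.

**Definition 2.2.1.** For an endomorphism $g$ of a Soergel bimodule $B$, let $\operatorname{tr}(g)\in\operatorname{End}(R)=R$ be the *decorated loop* obtained by closing up $g$ on the right. For $f\in R$, let $B[f]$ be the loop of $B$ with $f$ written inside it. This is the trace of right multiplication by $f$.

By isotopy, $\operatorname{tr}(gg')=\operatorname{tr}(g'g)$.

**Lemma 2.2.2.** *We have $B_w[f]=c_wf$.*

*Proof.* The operator $f\mapsto B[f]$ is additive in $B$ and is unchanged by shifts. A tensor product gives nested loops, and hence the composite operator. So we obtain an action of $\mathcal H$ on $R$ in which $v$ acts as 1. For $B_s$, the cap applies the Demazure operator $f\mapsto (f-sf)/\alpha_s$ and the cup contributes $\alpha_s$. Hence $B_s[f]=f-sf$. ∎

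**Proposition 2.2.3.** *Let $w\in W$ and $a=\mathbf a(w)$.*

(i) *If $g$ is an endomorphism of $B_w$ of degree less than $2a$, then $\operatorname{tr}(g)=0$.*

(ii) *With $\rho$ and $\rho^\vee$ as above, $(c_w\rho^a)(\rho^\vee)\ne0$.*

*Proof.* We may assume that $w\ne e$. The cup is a nonzero map $R\to B_w\otimes B_{w^{-1}}$ of degree 0. If it has a nonzero component in a summand $B_y(j)$, then $\Delta(y)\le j\le\mathbf a(y)$. By Proposition 1.2.1(iv), there is exactly one such summand, namely $B_d(a)$ for a distinguished element $d$.

The cup therefore factors through a nonzero map $\eta:R\to B_d$ of degree $a$. In the same way, the cap factors through the summand $B_d(-a)$ and a nonzero map $\varepsilon:B_d\to R$ of degree $a$. Hence
$$\operatorname{tr}(g)=\varepsilon\, g'\eta,$$
where $g'$ is an endomorphism of $B_d$ of degree $\deg g-2a$. Now (i) follows from (S1).

If $g$ is multiplication by $\rho^a$, then $g'$ is a scalar, and this scalar is nonzero by (S2). It remains to show that $(\varepsilon\eta)(\rho^\vee)\ne0$.

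Apply (S3) to $B_d$. Choose a homogeneous basis $e_1,e_2,\dots$ of the target such that $e_1$ is dual to $\varepsilon$. Then $e_1$ has degree $-a$, and the other $e_i$ have lower degree. The image lies in degrees at least $a$, and in degree $a$ it is spanned by the image of $\eta$. By (S3), the cokernel has a minimal generator of degree $-a$ that is killed by $t^a$. Such a generator has nonzero $e_1$-coordinate, so the image of $\eta$ does too. That coordinate is $(\varepsilon\eta)(\rho^\vee)t^a$. ∎

**Corollary 2.2.4.** *The element $c_w$ annihilates $\operatorname{Sym}^k\overline V$ for $k<\mathbf a(w)$. If $W$ is finite or indefinite, then $c_w$ does not annihilate $\operatorname{Sym}^{\mathbf a(w)}\overline V$.*

*Proof.* The first assertion follows from part (i) of the proposition. For the second, the Perron–Frobenius theorem shows that each component of the matrix of $B$ has a positive eigenvector belonging to its least eigenvalue. This eigenvalue is nonzero by hypothesis. So we may choose $\rho$ in $V$ and $\rho^\vee$ in the span of the coroots. Evaluation at $\rho^\vee$ then factors through $\operatorname{Sym}\overline V$, and part (ii) applies. ∎

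### 2.3 Harmonic polynomials

For the rest of §2, $W$ is indefinite. Let $M_k\subseteq\operatorname{Sym}^k\overline V$ be the kernel of the Laplacian of $B$, so that
$$\operatorname{Sym}^k\overline V\cong M_k\oplus\operatorname{Sym}^{k-2}\overline V.$$
We have $\dim\overline V\ge3$, and the image of $W$ is Zariski dense in the orthogonal group of $\overline V$ by [1]. Hence $M_k$ is a simple $W$-module.

By Corollary 2.2.4, $c_w$ annihilates $M_k$ if $\mathbf a(w)>k$, and does not annihilate it if $\mathbf a(w)=k$.

**Lemma 2.3.1.** *If $W[k]$ is nonempty, it is a single two-sided cell.*

*Proof.* Let $x,y\in W[k]$. Since $M_k$ is simple, $c_xwc_y$ acts nontrivially on it for some $w\in W$. Some $c_z$ occurring in this product acts nontrivially too, so $\mathbf a(z)\le k$. As $z\le_{LR}x$ and $z\le_{LR}y$, we obtain $x\sim_{LR}z\sim_{LR}y$. ∎

### 2.4 Removing decorations

Let $I\subseteq S$. Suppose that $\omega\in\mathfrak h$ is annihilated by $\alpha_s$ for all $s\in I$, and let $\partial$ denote differentiation along $\omega$. Then $\partial$ commutes with $W_I$.

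**Lemma 2.4.1.** *If $f\in R$ is a homogeneous polynomial of degree $n$ and $k<\mathbf a(x_I)$, with $k\le n$, then $\partial^{\,n-k}(c_xf)=0$.*

*Proof.* Put $u=x_I$, and let $\mathfrak a\subseteq R$ be the space of traces of endomorphisms of $B_u$. The bimodule $B_x$ is a summand of $B_u\otimes B_{x^I}$. We may therefore draw $B_x[f]$ as two nested loops joined by an idempotent. Closing the inner loop first shows that $c_xf\in\mathfrak a$.

We claim that $\partial\mathfrak a\subseteq\mathfrak a$. Write $B_u$ as the image of an idempotent $e$ on a tensor product of bimodules $B_s$ with $s\in I$. The derivation $\partial$ acts on such tensor products by the Leibniz rule, and on maps between them by commutators. It kills their cups and caps, because $\partial\alpha_s=0$ for $s\in I$. Thus $\partial\operatorname{tr}(g)=\operatorname{tr}(\partial g)$.

If $g=ege$, then $(1-e)(\partial g)(1-e)=0$. So $\operatorname{tr}(\partial g)=\operatorname{tr}(e(\partial g)e)\in\mathfrak a$, which proves the claim.

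Thus $\partial^{\,n-k}(c_xf)$ is an element of $\mathfrak a$ of polynomial degree $k<\mathbf a(u)$. It vanishes by Proposition 2.2.3(i). ∎

**Theorem 2.4.2.** *Let $W$ be indefinite, and let $W_I$ be a minimal infinite standard parabolic subgroup with $I\ne S$. Suppose that $W_I$ has an infinite two-sided cell $\mathbf c$ of $\mathbf a$-value $k$. Then, for every $n\ge k$, the set $W[n]$ is empty or infinite.*

*Proof.* We first find a nonzero vector $\omega\in\overline V$ orthogonal to $V_I$. If $W_I$ is affine, take its null root. This is nonzero in $\overline V$ because the graph of $W$ is connected.

If $W_I$ is a Lannér group, choose $t\notin I$. Write $\alpha_t=\beta+\omega$, with $\beta\in V_I$ and $\omega\perp V_I$. Then $B(\beta,\alpha_s)\le0$ for $s\in I$, so $B(\beta,\beta)\le0$ and $B(\omega,\omega)\geq 2$.

Regard $\omega$ as a combination of coroots. The derivation $\partial$ then descends to $\operatorname{Sym}\overline V$. Each map $\partial:M_j\to M_{j-1}$ is surjective, because it is dual to multiplication by a nonzero linear form in the coordinate ring of an irreducible quadric.

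Next, choose $K\subseteq I$ and $u\in\mathbf c\cap W_K$ as follows. In the affine case, take $W_K$ finite, using Theorem 1.3.2. In the Lannér case, take $K=I$. In both cases $\operatorname{Sym}^kV_K$ is a semisimple $W_K$-submodule of $\operatorname{Sym}^k\overline V$, and $c_u$ acts nontrivially on it by Corollary 2.2.4. Since $c_u$ annihilates $\operatorname{Sym}^{k-2}\overline V$, it acts nontrivially on some $W_K$-composition factor of $M_k$.

Assume that $W[n]\ne\emptyset$, and fix $0\ne\xi\in M_n$. The vectors $c_x\xi$ with $x\in W[n]$ span $M_n$. Hence the vectors
$$\xi_x=\partial^{\,n-k}(c_x\xi),\qquad x\in W[n],$$
span $M_k$. By Lemma 2.4.1, $\xi_x=0$ if $\mathbf a(x_I)>k$.

Order the pairs $(x^I,\mathbf a(x_I))$ first by an enumeration of the coset representatives in order of length, and then by decreasing second coordinate. By Proposition 1.2.1(i) and (v), the spans of the corresponding initial sets of vectors $\xi_x$ form a filtration of $M_k$ by $W_I$-submodules.

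Consider a nonzero layer, indexed by $(m,j)$. Then $j\le k$. The element $c_u$ maps this layer into the span of the images of those $\xi_{ym}$ for which $ym\in W[n]$, $y\le_Ru$ in $W_I$, and $\mathbf a(y)=j$. Any such $y$ lies in $\mathbf c$.

Since $c_u$ cannot annihilate every layer, some $x\in W[n]$ has $x_I\in\mathbf c$. The left cell $\Gamma$ of $x_I$ in $W_I$ is infinite by Proposition 1.2.1(vi). By part (v) of the same proposition, $\Gamma x^I$ lies in the left cell of $x$. So $W[n]$ is infinite. ∎

## 3. Elements of $\mathbf a$-value 3

### 3.1 Type $E_n$

**Lemma 3.1.1.** *Let $W$ be simply laced. Suppose that $\beta_1,\dots,\beta_4$ are pairwise orthogonal positive roots whose half-sum is not a root, and that $w^{-1}\beta_i<0$ for all $i$. Then $\mathbf a(w)\ge4$.*

*Proof.* The reflections $s_{\beta_i}$ generate a finite group, so they lie in a finite parabolic subgroup of rank 4. Its type is $A_1^4$ or $D_4$, and the condition on the half-sum excludes $D_4$. Thus $b=\prod_i(1-s_{\beta_i})$ is conjugate to $c_y$, where $y$ is a product of four commuting generators. It follows that $bw$ lies in the span of the $c_z$ with $\mathbf a(z)\ge4$.

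By orthogonality, applying the reflections to $w$ one after another shortens it at each step. So $bw$ is $w$ plus shorter terms, and $c_w$ occurs in it. ∎

**Theorem 3.1.2.** *For every $n$, the group $W(E_n)$ has only finitely many elements of $\mathbf a$-value at most 3.*

*Proof.* We use induction on $n$. The group is finite for $n\le8$, so let $n\ge9$.

We use the classical description by Cremona transformations. Take an orthogonal basis $L,e_1,\dots,e_n$ with $B(L,L)=-1$ and $B(e_i,e_i)=1$. The simple roots are $\alpha_0=L-e_1-e_2-e_3$ and $\alpha_i=e_i-e_{i+1}$. The generators other than $s_0$ generate the symmetric group $S_n$, and the stabilizer of $e_n$ is $W(E_{n-1})$.

Write a vector of the orbit of $e_n$ as $E=dL-\sum m_ie_i=(d;m_1,\dots,m_n)$, and let $w_E$ be the shortest element with $w_Ee_n=E$. If $\beta$ is a positive root and $B(E,\beta)>0$, then $w_E^{-1}\beta<0$. For simple $\beta$ the converse also holds.

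Call $E$ *sorted* if the $m_i$ are weakly decreasing. Every $w\in W$ is a length-additive product $u\,w_E\,w'$, with $u\in S_n$, $E$ sorted and $w'\in W(E_{n-1})$. By induction, it suffices to show that $\mathbf a(w_E)\le3$ for only finitely many sorted $E$.

If $E\ne e_n$ is sorted, then $s_0$ is a left descent of $w_E$. So $w_E$ has a factor $w_{E'}$, where $E'$ is the sorted form of $s_0E$. We recover $E$ from $E'$ by choosing three entries $m_i$ with sum less than $d$, adding the deficit to those entries and to $d$, and sorting. We then call $E$ a *child* of $E'$.

Omitting zero entries, consider the seven vectors
$$(0;-1),\ (1;1^2),\ (2;1^5),\ (3;2,1^6),\ (4;2^3,1^5),\ (5;2^6,1^2),\ (6;3,2^7).$$
Running through the choices of three entries, we find that every child of these vectors is either one of the seven or appears in the table below. In the table, $[ijk]=L-e_i-e_j-e_k$ and $[123456]=2L-e_1-\dots-e_6$.

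| children | roots |
|---|---|
| $(4;3,1^8)$, $(6;4,2^4,1^5)$, $(7;4,3,2^6,1)$, $(8;5,3^2,2^5,1^2)$, $(9;6,3^2,2^7)$ | $[129],[138],[147],[156]$ |
| $(5;3,2^3,1^5)$, $(6;3^2,2^4,1^3)$, $(7;4,3^2,2^3,1^4)$, $(10;6,4^2,3,2^6)$ | $[127],[136],[145],[234]$ |
| $(6;3^3,2,1^6)$, $(8;4^3,2^3,1^5)$, $(8;4^2,3,2^6)$, $(9;5,4^2,2^6,1)$, $(10;5^3,2^6,1^2)$, $(12;6^3,3,2^7)$ | $[127],[138],[239],[123456]$ |

In each row, the four roots are positive and pairwise orthogonal. Their half-sum is not integral, because the index 7 occurs only once. Each of them pairs positively with each vector in the row: this amounts to $m_i+m_j+m_k>d$, or to $m_1+\dots+m_6>2d$.

By Lemma 3.1.1, every vector $E$ in the table has $\mathbf a(w_E)\ge4$, and so do its descendants. Only the seven listed vectors remain. ∎

### 3.2 Type $H_5$

Denote the generators by $1,\dots,5$, with $m_{12}=5$, and put $\phi=(1+\sqrt5)/2$. Let $I=\{1,2,3,4\}$.

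Throughout this section we work modulo the span of the basis elements of $\mathbf a$-value at least 4. This kills every element with a factor $12121$. It also kills every element with a factor $iji\cdot k$, where $m_{ij}=3$ and $k$ commutes with $i$ and $j$.

Let $X$ be the set of elements of $W[3]$ having 3 and 4 as left descents. Let $Y$ be the set of those having 1, 3 and 5 as left descents. These are the right cells of $343$ and $135$. Put
$$r=343\cdot212\cdot13,\qquad z=5\,r^{-1}=135\cdot212\cdot343.$$

Let $x\in X$. The coefficients of $C_zC_x$ are divisible by $h_{343,343,343}$, which has degree 3. They are also bar-invariant and of degree at most 3. So the quotients are constants. The same reasoning applies to $C_{z^{-1}}C_y$ for $y\in Y$, with divisor $(v+v^{-1})^3$. Using Proposition 1.2.1(iii), we obtain
$$c_zc_x=6\sum_{y\in Y}n_{xy}c_y,\qquad c_{z^{-1}}c_y=8\sum_{x\in X}n_{xy}c_x,$$
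with the same nonnegative integers $n_{xy}=\gamma_{z,x,y^{-1}}$ in both formulas.

**Definition 3.2.1.** Let $G$ be the bipartite graph on $X\sqcup Y$ with $n_{xy}$ edges between $x$ and $y$.

**Lemma 3.2.2.** *Let $\Pi=\alpha_3\alpha_4(\alpha_3+\alpha_4)$. Then $c_{z^{-1}}c_z\Pi=96\phi^2\,\Pi$.*

*Proof.* The terms of $c_1c_3c_5c_{212}c_{343}$ other than $c_z$ are indexed by the longest elements of the double cosets $W_{\{1,3,5\}}\,y\,W_{\{3,4\}}$ with $y\in\{e,2,21\}$. Each of these has a factor $1\cdot343$ or $323\cdot5$. So $c_z$ acts on cubics as $c_1c_3c_5c_{212}c_{343}$.

We have $c_{343}\Pi=6\Pi$ and $c_{212}=c_2c_1c_2-c_2$. A direct calculation gives
$$c_{212}\Pi=-\alpha_2\alpha_4\bigl(2\phi^2\alpha_1+(3\phi+1)\alpha_2+2\phi\alpha_3+\phi\alpha_4\bigr).$$
On cubics, $c_1c_3c_5$ differentiates along $\alpha_1^\vee,\alpha_3^\vee,\alpha_5^\vee$ and multiplies the result by $\Pi'=\alpha_1\alpha_3\alpha_5$. The three linear factors above take the values $(-\phi,-1,0)$, $(0,-1,-1)$ and $(1,-1,-\phi)$ on these coroots. The permanent of this array is $-2\phi$, so $c_z\Pi=12\phi\,\Pi'$.

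Give $\operatorname{Sym}^3V$ the invariant form defined by permanents of $B$. Then $\Pi$ and $\Pi'$ have square lengths 12 and 8, and $c_{z^{-1}}$ is adjoint to $c_z$. The cubic $c_{z^{-1}}c_z\Pi$ changes sign under $s_3$ and $s_4$, so it is a multiple of $\Pi$. The multiple is $(12\phi)^2\cdot8/12=96\phi^2$. ∎

**Lemma 3.2.3.** *Every vertex of $G$ has valency at most 2, counting multiplicity.*

*Proof.* We have $c_{z^{-1}}c_y=2c_rc_y$ and $r\in W_I$. So adjacent vertices satisfy $x^I\le y^I$, by Proposition 1.2.1(v). Call an edge *level* if $x^I=y^I$, and *rising* otherwise.

*Step 1: the rising edges form a matching.* The left star operations for $\{2,3\}$, $\{1,2\}$ and $\{3,4\}$, in this order, give
$$343\ \mapsto\ 2\cdot343\ \mapsto\ 1212\cdot343\ \mapsto\ r^{-1}.$$
Their composite $\sigma$ is injective on $X$, preserves $x^I$, and induces an isomorphism of right cell modules. Hence $c_{r^{-1}}c_x=6c_{\sigma(x)}$, and $c_zc_x=6c_5c_{\sigma(x)}$.

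Apart from $c_{5\sigma(x)}$, all terms of this product are indexed by elements $y\le\sigma(x)$, and these have $y^I\le x^I$. A rising edge is therefore simple and joins $x$ to $5\sigma(x)$.

*Step 2: the possibilities for $y_I$.* Let $y\in Y$. By Proposition 1.2.1(v), $\mathbf a(y_I)=2$, so $y_I$ has no factor $iji$ with $m_{ij}=3$.

Let $J=\{1,2,3\}$. Then $y_J=13f$ for some
$$f\in\{e,\ 2,\ 21,\ 212,\ 2123\},$$
and 5 is a left descent of $y^J$. There are two cases.

(a) The generator 4 is not a left descent of $y^J$. Then $y_I=13f$.

(b) We have $y^J=454\,y''$ with lengths adding. Then $y_J$ cannot end in 1 or 2, so $y_J=132123$. Since $y_I$ has no factor $343$, we get $y_I=1321234$ and $y^I=54\,y''$.

*Step 3: level edges in case (a).* For $f=e,2,21,212$, we have $c_{13f}=c_{13}F$, where respectively
$$F=1,\quad c_2,\quad c_2c_1-1,\quad c_2c_1c_2-2c_2.$$
The right descents of $r$ are 1 and 3, and $(r1)\alpha_2=\alpha_2+\alpha_3>0$. So $r,r2,r21,r212$ is a string, and the multiplication rule for strings gives $c_rc_{13f}=4c_{rf}$.

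For $f=2123$, positivity shows that $c_rc_{13f}$ is bounded coefficientwise by $4c_{r212}c_3$. We have $(r21)\alpha_3=\alpha_1>0$, so $c_{r21}$ does not occur in $c_{r212}c_3$. That product therefore consists of at most one term $c_{r2123}$, together with terms $c_q$ having both 2 and 3 as right descents. For such $q$, the element $qy^I$ has a factor $232\cdot5$, so it is not in $X$.

Thus in case (a), $y$ has at most one level edge, and this edge ends at $rf\,y^I$. The elements $rf$ that arise are distinct, and none of them has 4 as a right descent.

*Step 4: level edges in case (b).* The element $z=132123\cdot543$ falls under case (a). So it has valency at most 2, and one of its neighbours is $343$.

The right star operations for $\{4,5\}$ and then $\{3,4\}$ carry $z$ to $z'=1321234\cdot54$, and carry $343$ to $343\cdot54$. They preserve edges. So $z'$ has a simple edge to $343\cdot54$, and at most one other edge.

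Now let $y$ be as in case (b), with a level edge to $qy^I$. The factor $q\cdot54$ then lies in $X$, and by Proposition 1.2.1(v) it is joined to $z'$ with the same multiplicity. Hence $q$ takes at most two values, one of which is $343$, and each gives a simple edge. Also, $q\cdot 54$ lies in the left cell of $z'$, so it has 5 as a right descent. This means that $q$ has 4 as a right descent.

Comparing with Step 3, we see that the end $x$ of a level edge determines $y_I$, and therefore $y$. So each $x\in X$ has at most one level edge and at most one rising edge. The same holds for each $y$ in case (a).

It remains to show that if $y$ is in case (b) and has a rising edge, then $343\,y^I\notin X$. In this situation $5y$ lies in the right cell of $r^{-1}$, so $\mathbf a((5y)_I)\ge3$. But $5y=1321234\cdot5y''$, and $\mathbf a(1321234)=2$. Therefore $5y''$ has a left descent in $I$.

This descent is not 4, so it commutes with 5 and is a left descent of $y''$. It is not 1 or 2, since $y$ has no factor $454\cdot1$ or $454\cdot2$. So it is 3. Then $343\,y^I$ has the factor $343\cdot543$, which is a longest element of type $A_3$ and has $\mathbf a$-value 6. ∎

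**Theorem 3.2.4.** *The group $W(H_5)$ has infinitely many elements of $\mathbf a$-value 3.*

*Proof.* Suppose not. Then $G$ is finite, and $N=(n_{xy})$ has norm at most 2 by Lemma 3.2.3.

Left multiplication by $c_{z^{-1}}c_z/48$ acts on the span of the $c_x$, $x\in X$, by the matrix $NN^{\mathsf T}$. The map $c_x\mapsto c_x\Pi$ sends this span onto $\mathbb R\Pi$ and intertwines the two actions. By Lemma 3.2.2, $2\phi^2$ is an eigenvalue of $NN^{\mathsf T}$. This is impossible, because $2\phi^2=3+\sqrt5>4$. ∎

## 4. Applications

### 4.1 The classification of finite cells

**Theorem 4.1.1.** *Let $W$ be indefinite and not a Lannér group. Define $r(W)$ as follows.*

| Coxeter graph | $r(W)$ |
|---|---|
| $E_n$ with $n\ge10$ | 3 |
| $F_n$, $H_n$, or any other $E_{q,r}$ | 2 |
| any other tree with finite labels, at most one exceeding 3 | 1 |
| any other graph | 0 |

*Then the finite two-sided cells of $W$ are precisely $W[0],\dots,W[r(W)]$. The finite one-sided cells are precisely those contained in these sets.*

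*Proof.* By Lemma 2.3.1 and Proposition 1.2.1(vi), it suffices to decide when $W[k]$ is finite and nonempty. For $k\le2$, this is Theorem 1.3.1. In type $E_n$, the set $W[3]$ is finite by Theorem 3.1.2, and it contains the longest element of a subgroup of type $A_2$.

Conversely, suppose that $W[k]$ is finite and nonempty for some $k\ge3$. Let $W_I$ be any minimal infinite standard parabolic subgroup. It is proper, by hypothesis.

Suppose that $W_I$ is a Lannér group other than $H_5$. Its graph is not of type $E_{q,r}$, $F_n$ or $H_n$, because every other indefinite graph of these types has an infinite proper subgraph. By Theorem 1.3.1, either $W_I[1]$ is infinite or $W_I[2]$ is infinite or empty. If $W_I[1]$ is finite, the graph is a tree of rank at least 3, so two generators commute and $W_I[2]$ is nonempty. Thus one of $W_I[1]$ and $W_I[2]$ is infinite.

If $W_I$ has type $H_5$, then $W_I[3]$ is infinite by Theorem 3.2.4. In all these cases the infinite set is a two-sided cell, by Lemma 2.3.1.

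Together with Corollary 1.3.3, this shows that $W_I$ has an infinite two-sided cell of $\mathbf a$-value at most 3, unless it is affine $E_8$. In that case it has one of $\mathbf a$-value 4. Theorem 2.4.2 now forces $k=3$, and forces every minimal infinite subgraph to be affine $E_8$.

The graph therefore has no cycles, and it has a branch node. It has no label exceeding 3. Otherwise, the path from a branch node up to and including a nearest such edge, together with two more neighbours of that node, would be an infinite subgraph not containing affine $E_8$. Finally, the graph contains no affine $D_l$, $E_6$ or $E_7$. So it is $E_n$. ∎

**Remark 4.1.2.** The proof of Theorem 2.4.2 needs a nonzero vector fixed by an infinite standard parabolic subgroup, and a Lannér group has none. For Lannér groups we leave open the existence of finite cells of $\mathbf a$-value at least 3, apart from the case settled in Theorem 3.2.4.

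### 4.2 Semisimplicity

Let $W$ be as in Theorem 4.1.1. Let $\mathcal Q$ be the quotient of $\mathbb Q(v)\otimes\mathcal H$ by the span of the $C_w$ with $\mathbf a(w)>r(W)$. The following result uses an almost orthogonal basis, as in [11, §4.2].

**Proposition 4.2.1.** *The algebra $\mathcal Q$ is the largest finite-dimensional quotient of $\mathbb Q(v)\otimes\mathcal H$ by an ideal spanned by Kazhdan–Lusztig basis elements. It is semisimple.*

*Proof.* An ideal spanned by basis elements is spanned by a union of two-sided cells. If it has finite codimension, it contains every infinite cell. So the first assertion follows from Theorem 4.1.1.

The algebra $\mathcal Q$ is filtered by ideals, with layers $A_k$ spanned by the $C_x$ for $x\in W[k]$. Let $*$ be the linear anti-automorphism with $C_x^*=C_{x^{-1}}$. For $b,b'\in A_k$, let $\langle b,b'\rangle$ be $v^{-k}$ times the sum of the coefficients of the distinguished elements in $b^*b'$. By Proposition 1.2.1(iv),
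$$\langle C_x,C_y\rangle\in\delta_{xy}+v^{-1}\mathbb Z[v^{-1}].$$

Comparing leading terms shows that $\langle b,b\rangle\ne0$, and hence $b^*b\ne0$, whenever $b\ne0$. It follows that $A_k$ has no nonzero self-adjoint nilpotent element. If $b$ lies in the radical of $A_k$, then $b^*b$ is self-adjoint and nilpotent, so $b=0$. Each layer is therefore semisimple, and so is $\mathcal Q$. ∎

**Remark 4.2.2.** In type $H_n$, the spaces $M_1$ and $M_2$ have dimensions $\binom{n+1}{1}-1$ and $\binom{n+1}{2}-1$. These are the dimensions of Green's cell modules with one and two non-propagating edges in each half-diagram [11, Lemma 3.4.1].

For $n\ge5$, the algebra $TL(H_n)$ is finite dimensional and the image of $C_{135}$ in it is nonzero, while the two-sided cell of $135$ is infinite by Theorem 3.2.4. Hence the kernel of the map $\mathcal H\to TL(H_n)$ is not spanned by Kazhdan–Lusztig basis elements.
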